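\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The isotropic radius of zonoids, with a Bessel inequality for facet normals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the question whether a zonoid in $\R^n$ with identity covariance matrix has circumradius $O(\sqrt n)$. We obtain this order, up to logarithmic factors, for zonoids generated by a random vector whose linear functionals have polynomially growing moments. No smoothness or additional symmetry is assumed. One moment of order $p>1$, comparable with the first, gives the order $n^{p/(2p-1)}$. In particular, a zonoid at Banach--Mazur distance $\kappa$ from the ball has isotropic radius at most $5(\kappa n)^{2/3}$, whereas a symmetric convex body at distance $\sqrt2$ may have isotropic radius of order $n$. The bounds add under Minkowski summation. They follow from a Bessel-type inequality for facet normals, proved by averaging over subsets of $n+1$ generators. The question for arbitrary zonoids is not settled.
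\end{abstract}

\section{Introduction}

The extent of a convex body in a given direction can be described by its width, or by the standard deviation of a point drawn uniformly from it. For a centrally symmetric body in $\R^n$, the largest ratio of half-width to standard deviation is the circumradius in isotropic position, which we call the {\em isotropic radius}. It lies between $\sqrt n$ and $\sqrt{n(n+2)}$; see \citet{KLS}. The ball and the cube are near the lower end, and the double cone over a ball is near the upper end. Since the double cone is within a factor $\sqrt2$ of the ball, approximation up to a constant factor says nothing about this quantity.

Zonoids are limits of Minkowski sums of segments. Every zonoid has a linear image of volume one and diameter $O(\sqrt n)$, and \citet{Paouris} used such images to find subgaussian linear functionals on zonoids. That work leaves the question whether the isotropic image also has small diameter, that is, whether the isotropic radius of a zonoid is always $O(\sqrt n)$.

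The facets of a sum of segments are indexed by subsets of the segments, and their weights are sums of absolute values of determinants. When subsets are weighted by {\em squared} determinants, the Binet--Cauchy formula gives exact second moments, as in the theory of volume sampling \citep{DW}. That formula is not available for absolute values, and we replace it by an inequality.

The main step (Section~\ref{S:bessel}) is to group the terms of a second moment by subsets of $n+1$ generators. Each group turns out to be the energy of $n+1$ charges in a subspace of $L_1$, and so can be bounded by the self-energies of the charges. In Section~\ref{S:radius} we deduce ($i$) the order $\sqrt n$, up to logarithms, under a moment condition on the generating vector, and ($ii$) the order $n^{2/3}$ for all zonoids at bounded distance from the ball. We know of no published bound of order $o(n)$ for either class. We also record ($iii$) the order $\sqrt n$ for sums of $O(n)$ segments, and show that the three types can be added together in arbitrary relative positions. This falls short of an answer for all zonoids; Remark~\ref{R:limit} indicates what is missing.

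\section{Zonoids and their boundary measure}

\subsection{The isotropic radius}\label{S:def}

Throughout, $n\geq2$, all zonoids are centred at the origin, $|\cdot|$ is the Euclidean norm, $B$ is its unit ball and $h_K$ is the support function of $K$. An integrable random vector $X$ in $\R^n$ generates the zonoid $Z(X)$ with
$$
h_{Z(X)}(y)=\Ex|\ip{X}{y}|\,,
$$
and every zonoid is obtained in this way; see \citet{Vitale}. For a symmetric convex body $K$ and $z$ uniform in $K$, put
$$
\sigma_K^2(\ell)=\Ex\ip{\ell}{z}^2\,,\qquad
\rho(K)=\max_{\ell\neq0}\frac{h_K(\ell)}{\sigma_K(\ell)}\,.
$$
The isotropic radius $\rho(K)$ is invariant under invertible linear maps. It equals the circumradius of $K$ when $\Ex zz^\top$ is the identity matrix $I_n$.

We shall bound a larger quantity. For a zonoid $Y$, define
\begin{equation}\label{rho-star}
\rho^*(Y)=\sup_{Y'}\ \max_{\ell\neq0}\frac{h_Y(\ell)}{\sigma_{Y+Y'}(\ell)}\,,
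\end{equation}
where $Y'$ ranges over the zonoids such that $Y+Y'$ has nonempty interior. This is again a linear invariant, and $\rho(Y)\leq\rho^*(Y)$ when $Y$ has nonempty interior. Support functions add under Minkowski summation, so that
\begin{equation}\label{subadd}
\rho^*(Y_1+Y_2)\leq\rho^*(Y_1)+\rho^*(Y_2)\,.
\end{equation}

\subsection{Facets and the Cram\'er--Rao inequality}\label{S:facets}

Let $x_1,\ldots,x_N$, $N\geq n$, be vectors in general position, meaning that any $n$ of them are linearly independent. Let $w_1,\ldots,w_N$ be positive weights, not necessarily summing to one. Consider the zonotope
\begin{equation}\label{zonotope}
Z=\sum_{i=1}^N w_i\,[-x_i,x_i]\,,\qquad
\|y\|=h_Z(y)=\sum_{i=1}^N w_i\,|\ip{x_i}{y}|\,.
\end{equation}
The letters $U$, $S$ and $F$ always denote subsets of $\{1,\ldots,N\}$ with $n-1$, $n$ and $n+1$ elements respectively. We write $w_U=\prod_{i\in U}w_i$, and $x_U$ for the matrix with columns $x_i$, $i\in U$; the same notation applies to $S$ and $F$. Define the vectors $D_U$, $y_U$ and the number $\Delta$ by
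$$
\ip{D_U}{x}=\det(x_U,x)\,,\qquad y_U=\frac{D_U}{\|D_U\|}\,,\qquad
\Delta=\sum_S w_S\,|\det x_S|\,.
$$
Let $\zeta$ be the radial projection onto $\partial Z$ of a uniform point of $Z$. Let $\eta$ be the outer normal at $\zeta$, scaled so that $\|\eta\|=1$. The following facts are classical, see \citet{Shephard} for the facets and \citet{LYZ} for the geometric form of the Cram\'er--Rao inequality. A proof is included in the Appendix.

\begin{lemma}\label{L:cone}
Choose $U$ with probability $w_U\|D_U\|/(n\Delta)$. Independently, choose a fair sign $\varepsilon$ and independent variables $t_i$ uniform in $[-1,1]$. Then $(\eta,\zeta)$ is distributed as
$$
\Big(\varepsilon y_U\,,\ \ \varepsilon\sum_{i\notin U}w_i\sgn\ip{y_U}{x_i}\,x_i+\sum_{i\in U}w_it_ix_i\Big)\,.
$$
Moreover, for all $\ell,v\in\R^n$,
\begin{gather}
\Ex\ip{\ell}{\zeta}^2=\frac{n+2}{n}\,\sigma_Z^2(\ell)\,,\label{radial}\\
\ip{\ell}{v}^2\leq n(n+2)\,\sigma_Z^2(\ell)\ \Ex\ip{\eta}{v}^2\,.\label{CR}
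\end{gather}
\end{lemma}

For $v\in Z$ we have $|\ip{\eta}{v}|\leq1$, and \eqref{CR} returns the general bound $\rho(Z)\leq\sqrt{n(n+2)}$. To reach the order $\sqrt n$ in this way, we need $\Ex\ip{\eta}{v}^2$ to be of order $1/n$.

\section{A Bessel inequality for facet normals}\label{S:bessel}

A point of $Z$ has the form $v=\sum_iw_i\theta_ix_i$ with $|\theta_i|\leq1$, so that $\ip{\eta}{v}=\sum_iw_i\theta_i\ip{\eta}{x_i}$. We show that such sums have the required cancellation once the large values of $\ip{\eta}{x_i}$ are truncated.

\subsection{Truncated values of the normal}

For $\tau>0$, define the odd function
$$
\varphi_\tau(u)=u\,\big(1-e^{-\tau/|u|}\big)\,,\qquad\varphi_\tau(0)=0\,.
$$
It is close to $u$ when $|u|\ll\tau$, and close to $\tau\sgn u$ when $|u|\gg\tau$.

\begin{theorem}\label{Th:bessel}
For any zonotope \eqref{zonotope} with generators in general position, any $\theta\in\R^N$ and any $\tau>0$,
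\begin{equation}\label{bessel}
\Ex\Big\{\sum_{i=1}^Nw_i\,\theta_i\,\varphi_\tau\big(\ip{\eta}{x_i}\big)\Big\}^2
\leq\frac{\tau}{2n}\sum_{i=1}^Nw_i\,\theta_i^2\,.
\end{equation}
\end{theorem}

Two lemmas are needed, both proved in the Appendix. The first represents all the normals determined by $n+1$ generators as differences of $n+1$ points. The second is due to \citet{Schoenberg}.

\begin{lemma}\label{L:circuit}
For each $F$ there are nonzero numbers $b_a$ and distinct points $s_a\in\R^n$, $a\in F$, with the following properties.
\begin{itemize}
\item[(a)] $\sum_{a\in F}b_ax_a=0$ and $|b_a|=|\det x_{F\setminus\{a\}}|$.
\item[(b)] Put $r_{ac}=\|s_a-s_c\|$. If $a\neq c$ and $U=F\setminus\{a,c\}$, then
$$
\|D_U\|=|b_ab_c|\,r_{ac}\,,\qquad
\big(\ip{y_U}{x_a},\ip{y_U}{x_c}\big)=\pm\frac{1}{r_{ac}}\Big(\frac1{b_a},-\frac1{b_c}\Big)\,.
$$
\end{itemize}
\end{lemma}

\begin{lemma}\label{L:schoenberg}
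Let $(s_a)$ be finitely many points of $\R^n$ and put $r_{ac}=\|s_a-s_c\|$. For every $t\geq0$ the matrix $(e^{-tr_{ac}})$ is nonnegative definite. Also, $\sum_{a,c}q_aq_c\,r_{ac}\leq0$ whenever $\sum_aq_a=0$.
\end{lemma}

The step \eqref{onsager} below bounds an interaction energy by self-energies. This device comes from electrostatics; see \citet{Onsager} and \citet{FL}.

\begin{proof}[Proof of Theorem~\ref{Th:bessel}]
Write $\xi_i=\ip{y_U}{x_i}$, the set $U$ being understood. Thus $\xi_i=0$ exactly when $i\in U$. Since $\varphi_\tau$ is odd, $\eta$ may be replaced by $y_U$ in \eqref{bessel}. For $T>0$, put
$$
G_U(t)=\sum_iw_i\,\theta_i\,\xi_i\,e^{-t|\xi_i|/T}\,.
$$
We first prove that
\begin{equation}\label{laplace}
J=\Ex\int_0^\infty e^{-t}\,G_U^2(t)\,\dd t\ \leq\ \frac{T}{2n}\sum_iw_i\,\theta_i^2\,.
\end{equation}
By Lemma~\ref{L:cone}, expansion of the square gives
\begin{equation}\label{expand}
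n\Delta\,J=\sum_Uw_U\|D_U\|\sum_{a,c\notin U}w_aw_c\,\theta_a\theta_c\,
\frac{\xi_a\xi_c}{1+(|\xi_a|+|\xi_c|)/T}\,.
\end{equation}

Consider the terms with $a=c$, and put $S=U\cup\{a\}$. We have $\xi_a^2/(1+2|\xi_a|/T)\leq T|\xi_a|/2$ and $\|D_U\|\,|\xi_a|=|\det x_S|$. These terms therefore contribute at most
\begin{equation}\label{diag}
\frac T2\sum_Sw_S\,|\det x_S|\sum_{a\in S}w_a\theta_a^2\,.
\end{equation}

We group the terms with $a\neq c$ according to $F=U\cup\{a,c\}$. For fixed $F$, take $b_a$ and $r_{ac}$ from Lemma~\ref{L:circuit} and put
$$
q_a=\theta_a\sgn b_a\,,\qquad\alpha_a=\frac{1}{T|b_a|}\,.
$$
Part (b) of that lemma gives
$$
\|D_U\|\,\xi_a\xi_c=-\frac{\sgn(b_ab_c)}{r_{ac}}\,,\qquad
\frac{|\xi_a|+|\xi_c|}{T}=\frac{\alpha_a+\alpha_c}{r_{ac}}\,.
$$
The contribution of $F$ to \eqref{expand} is thus
$$
-\,w_F\sum_{a\neq c}\frac{q_aq_c}{r_{ac}+\alpha_a+\alpha_c}\,,
$$
where the sum is over ordered pairs in $F$. By Lemma~\ref{L:schoenberg}, the matrix with entries
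$$
\frac{1}{r_{ac}+\alpha_a+\alpha_c}=\int_0^\infty e^{-t\alpha_a}\,e^{-tr_{ac}}\,e^{-t\alpha_c}\,\dd t\,,\qquad a,c\in F\,,
$$
is nonnegative definite. Hence
\begin{equation}\label{onsager}
-\sum_{a\neq c}\frac{q_aq_c}{r_{ac}+\alpha_a+\alpha_c}
\leq\sum_{a\in F}\frac{q_a^2}{2\alpha_a}
=\frac T2\sum_{a\in F}\theta_a^2\,|\det x_{F\setminus\{a\}}|\,.
\end{equation}
Multiply by $w_F$, sum over $F$ and put $S=F\setminus\{a\}$. The terms with $a\neq c$ contribute at most
\begin{equation}\label{offdiag}
\frac T2\sum_Sw_S\,|\det x_S|\sum_{a\notin S}w_a\theta_a^2\,.
\end{equation}
The sum of \eqref{diag} and \eqref{offdiag} is $(T\Delta/2)\sum_iw_i\theta_i^2$, which proves \eqref{laplace}.

We now extrapolate towards $t=0$. The Laguerre polynomials $L_k$ are orthonormal for $e^{-t}\dd t$ on $[0,\infty)$ and satisfy
$$
\int_0^\infty e^{-t}L_k(t)\,e^{-tu}\,\dd t=\frac{u^k}{(1+u)^{k+1}}\,,\qquad u>0\,.
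$$
Summation over $k=0,\ldots,m-1$, with $u=|\xi_i|/T$, yields
$$
\int_0^\infty e^{-t}\Big\{\sum_{k<m}L_k(t)\Big\}G_U(t)\,\dd t
=\sum_{i\notin U}w_i\,\theta_i\,\xi_i\Big[1-\Big(1+\frac{T}{|\xi_i|}\Big)^{-m}\Big]\,.
$$
By the Cauchy--Schwarz inequality and \eqref{laplace}, the expected square of the left-hand side is at most $mT\sum_iw_i\theta_i^2/(2n)$. Take $T=\tau/m$ and let $m\to\infty$. The right-hand side tends to $\sum_iw_i\theta_i\varphi_\tau(\xi_i)$ for each of the finitely many sets $U$, and \eqref{bessel} follows.
\end{proof}

\paragraph{Example 1}
Take the cube, with $N=n$, $x_i$ the $i$-th coordinate vector, $w_i=1/n$ and $\theta_i=1$. Then $\eta=\pm nx_j$ for a random $j$, and \eqref{bessel} reads $(1-e^{-\tau/n})^2\leq\tau/(2n)$. The choice $\tau=n$ shows that the constant $1/2$ in \eqref{bessel} cannot be replaced by $0.39$.

\subsection{Signs of the normal}

The same grouping applies when the values $\ip{\eta}{x_i}$ are replaced by their signs. The positivity that results is a form of the nonnegativity of the quadratic moment coefficients of zonoids, which is the subject of \citet{Moments}. We give the short derivation in our notation.

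\begin{theorem}\label{Th:signs}
For any zonotope \eqref{zonotope} with generators in general position and any $\ell\in\R^n$,
\begin{equation}\label{signs}
\sigma_Z^2(\ell)\geq\frac{n}{3(n+2)}\sum_{i=1}^N\ip{\ell}{w_ix_i}^2\,.
\end{equation}
\end{theorem}

\begin{proof}
Put $\theta_i=\ip{\ell}{x_i}$ and $\xi_i=\ip{y_U}{x_i}$. By Lemma~\ref{L:cone},
$$
\Ex\ip{\ell}{\zeta}^2=\Ex\Big\{\Big(\sum_{i\notin U}w_i\theta_i\sgn\xi_i\Big)^2+\frac13\sum_{i\in U}w_i^2\theta_i^2\Big\}\,.
$$
The diagonal terms add up to at least $\sum_iw_i^2\theta_i^2/3$. By Lemma~\ref{L:circuit}(b), the remaining terms add up to
$$
-\frac1{n\Delta}\sum_Fw_F\sum_{a,c\in F}(\theta_ab_a)(\theta_cb_c)\,r_{ac}\,.
$$
Lemma~\ref{L:circuit}(a) gives $\sum_{a\in F}\theta_ab_a=0$, so this expression is nonnegative by Lemma~\ref{L:schoenberg}. Now use \eqref{radial}.
\end{proof}

\section{Bounds on the isotropic radius}\label{S:radius}

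We apply Theorem~\ref{Th:bessel} under a moment condition in Section~\ref{S:moments}, and under purely geometric conditions in Section~\ref{S:round}.

\subsection{Generating vectors with comparable moments}\label{S:moments}

\begin{theorem}\label{Th:moments}
Let $p>1$, $\beta\geq1$, and let $X$ be an integrable random vector in $\R^n$ such that
\begin{equation}\label{Lp}
\big(\Ex|\ip{X}{y}|^p\big)^{1/p}\leq\beta\ \Ex|\ip{X}{y}|\qquad\mbox{for all }y\in\R^n\,.
\end{equation}
Then
\begin{equation}\label{main}
\rho^*[Z(X)]\leq3\sqrt p\ (\beta n)^{p/(2p-1)}\,.
\end{equation}
\end{theorem}

\begin{proof}
We begin with a finite version. Let $Z$ be as in Section~\ref{S:facets}. Suppose that $I\subset\{1,\ldots,N\}$ and $\gamma>0$ satisfy
\begin{equation}\label{finite-hyp}
\sum_{i\in I}w_i=1\,,\qquad\sum_{i\in I}w_i|\ip{x_i}{y}|^p\leq\gamma^p\,\|y\|^p\quad\mbox{for all }y\,.
\end{equation}
We claim that, for every $\ell$,
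\begin{equation}\label{finite}
\sum_{i\in I}w_i|\ip{\ell}{x_i}|\leq3\sqrt p\ (\gamma n)^{p/(2p-1)}\,\sigma_Z(\ell)\,.
\end{equation}
Put $\theta_i=\sgn\ip{\ell}{x_i}$ for $i\in I$, $\theta_i=0$ otherwise, and $v=\sum_iw_i\theta_ix_i$. The left-hand side of \eqref{finite} is then $\ip{\ell}{v}$. Since $s^{p-1}e^{-s}\leq p^{p-1}$ for $s>0$,
$$
|u-\varphi_\tau(u)|=|u|\,e^{-\tau/|u|}\leq(p/\tau)^{p-1}\,|u|^p\,.
$$
As $\|\eta\|=1$, condition \eqref{finite-hyp} gives
$$
\Big|\ip{\eta}{v}-\sum_iw_i\theta_i\varphi_\tau\big(\ip{\eta}{x_i}\big)\Big|\leq\gamma^p\,(p/\tau)^{p-1}\,.
$$
Take $\tau=p\tau_0$ with $\tau_0=(\gamma^p\sqrt n)^{2/(2p-1)}$, so that the right-hand side equals $\sqrt{\tau_0/n}$. Theorem~\ref{Th:bessel} and the triangle inequality imply
$$
\big(\Ex\ip{\eta}{v}^2\big)^{1/2}\leq\big(\sqrt{p/2}+1\big)\sqrt{\tau_0/n}\,.
$$
From \eqref{CR} and $n+2\leq2n$ we obtain
$$
\ip{\ell}{v}\leq\big(\sqrt p+\sqrt2\big)\sqrt{n\tau_0}\ \sigma_Z(\ell)\,.
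$$
Since $\sqrt{n\tau_0}=(\gamma n)^{p/(2p-1)}$, this proves \eqref{finite}.

Now let $Y'$ be a zonoid such that $K=Z(X)+Y'$ has nonempty interior. By \eqref{Lp}, $X\in L_p$. Choose finitely valued vectors $X_k$ converging to $X$ in $L_p$, and zonotopes $Y_k'$ converging to $Y'$. After arbitrarily small perturbations, the values of $X_k$ and the generators of $Y_k'$ are jointly in general position for large $k$. Then $K_k=Z(X_k)+Y_k'$ has the form \eqref{zonotope}, with $I$ indexing the values of $X_k$ and $w_i$, $i\in I$, their probabilities.

On the unit sphere, $h_{K_k}$ and $\Ex|\ip{X_k}{\cdot}|^p$ converge uniformly to $h_K$ and $\Ex|\ip{X}{\cdot}|^p$. Also $h_K$ is bounded away from zero there, and $h_K\geq h_{Z(X)}$. Hence, for any $\gamma>\beta$, condition \eqref{finite-hyp} holds for $K_k$ when $k$ is large. Finally $\sigma_{K_k}(\ell)\to\sigma_K(\ell)$, because $K_k\to K$ in the Hausdorff metric and $K$ has nonempty interior. Letting $k\to\infty$ and then $\gamma\to\beta$ in \eqref{finite} gives \eqref{main}.
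\end{proof}

When all moments are controlled, the exponent of $n$ reaches its least possible value.

\begin{corollary}\label{C:log}
Suppose that $Z(X)$ has nonempty interior and that \eqref{Lp} holds for all $p\geq2$ with $\beta=Ap^a$, where $A\geq1$ and $a\geq0$. Then
$$
\sqrt n\leq\rho[Z(X)]\leq\rho^*[Z(X)]\leq C\sqrt n\,(\log n)^{(1+a)/2}\,,
$$
where $C$ depends only on $A$ and $a$.
\end{corollary}

\begin{proof}
The lower bound holds because $\Ex|z|^2=n$ in isotropic position. For the upper bound, write the right-hand side of \eqref{main} as $3\sqrt{p\beta n}\,(\beta n)^{1/(4p-2)}$ and take $p=2+\log n$. The last factor is then bounded in terms of $A$ and $a$.
\end{proof}

\subsection{Round zonoids and Minkowski sums}\label{S:round}

The generating vector of a zonoid is not unique, and we are free to choose the one that best satisfies \eqref{Lp}. For $p=2$ a good choice is supplied by the little Grothendieck theorem \citep[Section~5]{Pisier}: if $\Omega$ is compact and $A$ is a bounded operator from the real space $C(\Omega)$ to a Hilbert space, then there is a probability measure $\lambda$ on $\Omega$ such that
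\begin{equation}\label{GT}
|A\theta|\leq\sqrt{\pi/2}\ \|A\|_{\rm op}\Big(\int\theta^2\,\dd\lambda\Big)^{1/2}\qquad\mbox{for all }\theta\in C(\Omega)\,.
\end{equation}

\begin{theorem}\label{Th:round}
If the zonoid $Y\subset\R^n$ is at Banach--Mazur distance at most $\kappa$ from $B$, then
$$
\rho(Y)\leq\rho^*(Y)\leq5\,(\kappa n)^{2/3}\,.
$$
\end{theorem}

\begin{proof}
We may assume that $B\subset Y\subset\kappa B$. Write $h_Y(y)=\int|\ip{x}{y}|\,\mu(\dd x)$, with $\mu$ a finite measure on the unit sphere $\Omega$. The operator $A\theta=\int\theta(x)\,x\,\mu(\dd x)$ maps the unit ball of $C(\Omega)$ into $Y$, so $\|A\|_{\rm op}\leq\kappa$.

By \eqref{GT}, $A$ extends to $L_2(\lambda)$ with norm at most $\kappa\sqrt{\pi/2}$. Thus $A\theta=\int\theta X\,\dd\lambda$ for some $X\in L_2(\lambda;\R^n)$, which we regard as a random vector on $(\Omega,\lambda)$. For each $y$ the signed measures $\ip{X}{y}\,\dd\lambda$ and $\ip{x}{y}\,\dd\mu$ coincide, and comparison of their total variations shows that $Z(X)=Y$. The adjoint of $A$ sends $y$ to $\ip{X}{y}$, whence
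$$
\big(\Ex\ip{X}{y}^2\big)^{1/2}\leq\kappa\sqrt{\pi/2}\ |y|\leq\kappa\sqrt{\pi/2}\ \Ex|\ip{X}{y}|\,.
$$
Apply Theorem~\ref{Th:moments} with $p=2$, noting that $3\sqrt2\,(\pi/2)^{1/3}<5$.
\end{proof}

Since $\kappa\leq\sqrt n$ for every symmetric body, Theorem~\ref{Th:round} gives $\rho(Y)=o(n)$ unless the distance to the ball has the largest possible order. Bodies such as the cube are covered by Theorem~\ref{Th:signs} instead.

\begin{corollary}\label{C:few}
If $Y$ is a sum of $M$ segments, then $\rho^*(Y)\leq\sqrt{3M(n+2)/n}$.
\end{corollary}

\begin{proof}
Let $Y=\sum_{j=1}^M[-u_j,u_j]$ and let $Y'$ be as in \eqref{rho-star}. Approximate $Y+Y'$ by zonotopes with generators in general position, as in the proof of Theorem~\ref{Th:moments}. In \eqref{signs}, keep only the generators that approximate the $u_j$. In the limit,
$$
\sigma_{Y+Y'}^2(\ell)\geq\frac{n}{3(n+2)}\sum_{j=1}^M\ip{\ell}{u_j}^2\geq\frac{n}{3(n+2)}\,\frac{h_Y^2(\ell)}{M}\,. \qedhere
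$$
\end{proof}

For the cube this gives $\sqrt{3(n+2)}$, while the isotropic radius is $\sqrt{3n}$.

\subsection{Examples}

\paragraph{Example 2}
Let the coordinates of $X$ be linearly independent polynomials of degree at most $k$ in any number of independent fair signs. Each $f=\ip{X}{y}$ is again such a polynomial. Hypercontractivity gives $\|f\|_{L_p}\leq(p-1)^{k/2}\|f\|_{L_2}$ for $p\geq2$, and $\|f\|_{L_2}\leq e^k\|f\|_{L_1}$; see \citet[Theorems~9.21 and 9.22]{ODonnell}. Corollary~\ref{C:log} yields
$$
\rho[Z(X)]\leq C_k\sqrt n\,(\log n)^{(k+2)/4}\,.
$$
These zonotopes may have arbitrarily many generators, and need have no symmetry other than the central one.

\paragraph{Example 3}
The double cone $K=\{(t,x)\in\R\times\R^{n-1}:|t|+|x|\leq1\}$ satisfies $B/\sqrt2\subset K\subset B$. Its first coordinate has density $n(1-|t|)^{n-1}/2$ and variance $2/[(n+1)(n+2)]$, so that $\rho(K)>n/\sqrt2$. Theorem~\ref{Th:round} therefore fails for general symmetric bodies, even with $2/3$ replaced by any exponent below one.

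\paragraph{Example 4}
Let $Z$ be the sum of a parallelotope and a bounded number of zonoids generated by subgaussian vectors (the case $a=1/2$ of Corollary~\ref{C:log}, with bounded $A$). The summands may have unrelated shapes and scales, and $Z$ may be far from every ellipsoid. By \eqref{subadd} and Corollaries~\ref{C:log} and \ref{C:few}, $\rho(Z)=O[\sqrt n\,(\log n)^{3/4}]$.

\begin{remark}\label{R:limit}
For the cube of Example~1 and a vertex $v$, we have $|\ip{\eta}{v}|=1$. So \eqref{CR} alone cannot give the order $\sqrt n$ for all zonoids. Corollary~\ref{C:few} treats the cube, but it weakens as the number of generators grows. The case not reached here is that of zonoids with many generators whose facet normals take large values on a small part of the generating measure. We also do not know whether the logarithms in Corollary~\ref{C:log} are needed, or whether the exponent $2/3$ in Theorem~\ref{Th:round} can be lowered to $1/2$.
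\end{remark}

\section*{Appendix}

\paragraph{Proof of Lemma~\ref{L:cone}}
The face of $Z$ with outer normal $y$ is the sum of the corresponding faces of the segments. By general position, the facets are therefore the parallelotopes with normals $\pm y_U$ described in the statement. Each has area $2^{n-1}w_U|D_U|$, and its hyperplane is at distance $\|D_U\|/|D_U|$ from the origin. The cone over it has volume $2^{n-1}w_U\|D_U\|/n$. Since
$$
\sum_Uw_U\|D_U\|=\sum_U\sum_{i\notin U}w_Uw_i\,|\det x_{U\cup\{i\}}|=n\Delta\,,
$$
we obtain the stated probabilities. Given the facet, $\zeta$ is uniform on it.

A uniform point of $Z$ equals $R\zeta$, where $R$ is independent of $\zeta$ and has density $nr^{n-1}$ on $[0,1]$. As $\Ex R^2=n/(n+2)$, this gives \eqref{radial}.

Let $\nu$ be the outer unit normal on $\partial Z$. With respect to surface area, $\zeta$ has density $\|\nu\|/(n\vol Z)$, and $\eta=\nu/\|\nu\|$. The divergence theorem for the field $x\mapsto\ip{\ell}{x}\,v$ gives
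$$
\Ex\ip{\ell}{\zeta}\ip{\eta}{v}=\frac{1}{n\vol Z}\int_{\partial Z}\ip{\ell}{x}\ip{\nu}{v}=\frac{\ip{\ell}{v}}{n}\,.
$$
Then \eqref{CR} follows from the Cauchy--Schwarz inequality and \eqref{radial}. \hfill$\Box$

\paragraph{Proof of Lemma~\ref{L:circuit}}
Cramer's rule provides numbers $b_a$ satisfying (a). They are nonzero by general position, and every linear relation among the $x_j$, $j\in F$, is a multiple of this one. A family $(\psi_j)_{j\in F}$ is therefore of the form $(\ip{s}{x_j})_{j\in F}$ if and only if $\sum_jb_j\psi_j=0$. In particular, there are points $s_a$ with
$$
\ip{s_a}{x_j}=\frac{\delta_{aj}}{b_a}-\frac{1}{(n+1)\,b_j}\,,\qquad j\in F\,.
$$
For $a\neq c$, the functional $s_a-s_c$ vanishes at $x_j$ for $j\in U=F\setminus\{a,c\}$. It takes the value $1/b_a$ at $x_a$ and the value $-1/b_c$ at $x_c$. It is thus a nonzero multiple of $D_U$. Since $|\ip{D_U}{x_a}|=|b_c|$, we have $D_U=\pm\,b_ab_c\,(s_a-s_c)$, and (b) follows. \hfill$\Box$

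\paragraph{Proof of Lemma~\ref{L:schoenberg}}
Let $C_1,\ldots,C_N$ be independent standard Cauchy variables, and put $W=\sum_jw_jC_jx_j$. Then $\Ex e^{\mathrm{i}t\ip{W}{y}}=e^{-t\|y\|}$ for $t\geq0$. For real numbers $q_a$,
$$
\sum_{a,c}q_aq_c\,e^{-tr_{ac}}=\Ex\Big|\sum_aq_a\,e^{\mathrm{i}t\ip{W}{s_a}}\Big|^2\geq0\,.
$$
If $\sum_aq_a=0$, the left-hand side vanishes at $t=0$. Its derivative there, $-\sum_{a,c}q_aq_c\,r_{ac}$, is then nonnegative. \hfill$\Box$

\end{document}
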